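\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bg}[1]{\mathbf{#1}}
\newcommand{\Oh}[2]{\mathbf{O}^{#1}(#2)}

\title{Groups with two $p'$-character degrees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
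Giannelli, Rizo and Schaeffer Fry proved that a finite group $G$ with exactly two irreducible character degrees coprime to a prime $p>3$ is solvable and satisfies $\Oh{pp'pp'}{G}=1$. We give a short proof. It still depends on the classification of finite simple groups, but it treats the groups of Lie type by two uniform arguments, one in defining and one in non-defining characteristic.

\vspace{0.25cm}
\noindent\textit{Mathematics Subject Classification:} 20C15, 20C33
\end{abstract}

\section{Introduction}

The character degrees that a prime fails to divide carry much information about a finite group. Given a finite group $G$ and a prime $p$, let $\Irr_{p'}(G)$ be the set of irreducible complex characters of $G$ of degree coprime to $p$, and let $\cd_{p'}(G)$ be the set of their degrees. Thompson \cite{Tho} proved that $\cd_{p'}(G)=\{1\}$ forces $\Oh{pp'}{G}=1$, and Berkovich \cite{Ber} added that such a group is solvable. Here $\Oh{pp'}{G}=\Oh{p'}{\Oh{p}{G}}$, and longer strings of exponents are read in the same way. The case of two degrees, raised by Kazarin and Berkovich \cite[p.~588]{KB} and by Navarro \cite[Problem 5.3]{Nav}, was settled by Giannelli, Rizo and Schaeffer Fry. Our purpose is to give a simpler proof of their theorem.

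\begin{thml}[{\cite[Theorem A]{GRS}}]\label{thmA}
If $p>3$ is a prime and $G$ is a finite group with $|\cd_{p'}(G)|=2$, then $G$ is solvable and $\Oh{pp'pp'}{G}=1$.
\end{thml}

As recorded in \cite{GRS}, the groups $S_5$ and $\Aut(\PSL_2(27))$ show that $p=2$ and $p=3$ must be excluded.

The proof in \cite{GRS} finds two suitable characters of each non-abelian simple group $S$, at least one of which extends to $\Aut(S)$. It uses the combinatorics of $p'$-partitions, a type-by-type choice of semisimple elements, lists of unipotent degrees, extension theorems of Malle and Sp\"ath, and separate arguments for several families of small rank. The later generalization to principal blocks \cite{GRSS} relies on both the theorem and these constructions, and we know of no other proof. We use none of these tools. We prove instead the following inequality, which suffices for Theorem~\ref{thmA}. It is weaker than the auxiliary Theorem~B of \cite{GRS}; neither that result nor its companion, Theorem~C there, is used or reproved here.

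\begin{thml}\label{thmB}
Let $p>3$ be a prime. Every non-abelian finite simple group $S$ has nontrivial characters $\alpha,\beta\in\Irr(S)$, lying under characters $\hat\alpha,\hat\beta\in\Irr_{p'}(\Aut(S))$ respectively, such that
\[
\hat\alpha(1)<\lcm(\alpha(1),\beta(1)).
\]
\end{thml}

The main savings are for groups of Lie type. In non-defining characteristic $\alpha$ is the Steinberg character, as in \cite{GRS}, but $\beta$ does not have to be constructed: the argument of Burnside's $p^aq^b$-theorem shows that it exists. In defining characteristic we take two semisimple elements in one long root subgroup $\SL_2(q)$ of the dual group. The corresponding degrees are in the ratio $(q-1):(q+1)$ whatever the type, and we never need the degrees themselves. Pairs with this ratio were used for $\PSL_2(q)$, $\PSL_3(q)$, $\PSU_3(q)$ and $\PSp_4(q)$ in \cite[Lemma 4.4]{GRS}.

Section~\ref{sec:red} deduces Theorem~\ref{thmA} from Theorem~\ref{thmB} and deals with the sporadic groups, using character degrees from \cite{Atlas}. Sections~\ref{sec:alt} and~\ref{sec:lie} prove Theorem~\ref{thmB} for alternating groups and groups of Lie type. Our notation for characters is that of \cite{Isa}. We often use the fact that a character of $p'$-degree has an irreducible constituent of $p'$-degree.

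\section{Reduction to simple groups}\label{sec:red}

The first theorem below assumes Theorem~\ref{thmB}. The tensor power in its proof is standard, see \cite[Lemma 5]{BCLP}. The device of bounding the degree of a $p'$-constituent of it appears, for $S=\mathrm{P}\Omega_8^+(q)$, in the proof of \cite[Theorem 2.4]{GRSS}.

\begin{theorem}\label{thm:solv}
If $p>3$ is a prime and $G$ is a finite group with $|\cd_{p'}(G)|\le2$, then $G$ is solvable.
\end{theorem}

\begin{proof}
Otherwise $G$ has a chief factor $S^t$ with $S$ non-abelian simple. The hypothesis passes to quotients, so after factoring out the centralizer of this chief factor we have
\[
S^t\le G\le\Aut(S^t)=\Aut(S)\wr\mathrm{Sym}(t).
\]
Let $m=\max\cd_{p'}(G)$, take $\alpha,\beta,\hat\alpha,\hat\beta$ from Theorem~\ref{thmB}, and let $V$ afford $\hat\alpha$. The wreath product acts on $V^{\otimes t}$, and every irreducible $S^t$-submodule has dimension $\alpha(1)^t>1$. Since $p\nmid\dim V^{\otimes t}$, some irreducible $G$-submodule has $p'$-dimension. This dimension is a multiple of $\alpha(1)^t$, so it equals $m$. Thus $\alpha(1)^t\mid m$ and $m\le\hat\alpha(1)^t$. In the same way $\beta(1)^t\mid m$. Hence
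\[
\lcm(\alpha(1),\beta(1))^t\le m\le\hat\alpha(1)^t,
\]
contrary to Theorem~\ref{thmB}.
\end{proof}

For the rest of Theorem~\ref{thmA} we give a shortened form of the argument of \cite[Theorem 2.3]{GRS}.

\begin{theorem}\label{thm:length}
If $G$ is a finite solvable group and $\cd_{p'}(G)=\{1,m\}$, then $\Oh{pp'pp'}{G}=1$.
\end{theorem}

\begin{proof}
Put $L=\Oh{pp'}{G}$, $N=\Oh{p}{L}$ and $W=\Oh{p'}{N}$, and suppose that $W\ne1$. As $L=\Oh{p'}{L}$ is solvable and nontrivial, $N<L$. So $\Oh{pp'}{G/N}\neq1$, and Thompson's theorem gives $\chi\in\Irr(G/N)$ of degree $m$. Since $W=\Oh{p'}{W}$ is solvable, $W/W'$ is a nontrivial $p$-group. Passing to $G/W'$, we may assume that $W$ is an abelian $p$-group.

Let $Y$ be a $p$-complement of $N$, so that $N=WY$. The subgroup $[W,Y]Y$ is normal of $p$-power index in $N=\Oh{p}{N}$. Hence $[W,Y]=W$, and $C_W(Y)=1$ by coprime action. By the Frattini argument, $G=W\rtimes N_G(Y)$.

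A Sylow $p$-subgroup of $G$ fixes some $\lambda\ne1_W$ in the $p$-group $\Irr(W)$, so the stabilizer $T=G_\lambda$ has $p'$-index. As $T$ splits over $W$, the linear character $\lambda$ has an extension $\hat\lambda$ to $T$. Also $Y\not\le T$ because $[W,Y]=W$, and so $T<TN$. Let $\epsilon$ be an irreducible constituent of $\chi_{TN}$ of $p'$-degree. Since $N\le\ker\epsilon$, we have $\hat\lambda\epsilon_T\in\Irr(T\mid\lambda)$. By the Clifford correspondence, $(\hat\lambda\epsilon_T)^G$ is irreducible, and it has $p'$-degree
\[
|G:T|\,\epsilon(1)>|G:TN|\,\epsilon(1)=\epsilon^G(1)\ge\chi(1)=m.
\]
This is a contradiction.
\end{proof}

It remains to prove Theorem~\ref{thmB}. The next lemma is the orthogonality step in the proof of Burnside's theorem \cite[Theorem 3.9]{Isa}, with a $p$-group of operators added.

\begin{lemma}\label{lem:orth}
Let a $p$-group $P$ act by automorphisms on a finite group $S$, stabilizing the conjugacy class of an element $x\ne1$. Then $\theta(x)\ne0$ for some nontrivial $P$-invariant $\theta\in\Irr_{p'}(S)$.
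\end{lemma}

\begin{proof}
Column orthogonality gives $\sum_{\theta\ne1_S}\theta(1)\theta(x)=-1$, and the summand is constant on each $P$-orbit in $\Irr(S)$. If the lemma failed, every orbit would contribute $p$ times an algebraic integer, and $1/p$ would be an algebraic integer.
\end{proof}

When $|\Out(S)|\le2$, an irreducible character of $\Aut(S)$ over $\theta\in\Irr(S)$ has degree $\theta(1)$ or $2\theta(1)$. For such $S$ it is therefore enough to find nontrivial $\alpha,\beta\in\Irr_{p'}(S)$ with
\begin{equation}\label{eq:two}
\lcm(\alpha(1),\beta(1))>2\alpha(1).
\end{equation}

\begin{proposition}\label{prop:spor}
Theorem~\ref{thmB} holds for the sporadic groups and for ${}^2F_4(2)'$.
\end{proposition}

\begin{proof}
Here $|\Out(S)|\le2$. An entry $d\,(\ell)$ below gives an irreducible character degree $d$ of $S$ (see \cite{Atlas}) and an odd prime $\ell$ that divides $d$ but not $|S|/d$.
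\begin{center}\small
\begin{tabular}{|ll|ll|ll|}\hline
$M_{11}$ & 10 (5), 11 (11) & $J_4$ & 1333 (43), 1776888 (37) & $Ru$ & 378 (7), 783 (29)\\
$M_{12}$ & 11 (11), 45 (5) & $HS$ & 22 (11), 175 (7) & $O'N$ & 10944 (19), 116963 (11)\\
$M_{22}$ & 21 (7), 45 (5) & $McL$ & 22 (11), 252 (7) & $Fi_{22}$ & 78 (13), 3080 (11)\\
$M_{23}$ & 22 (11), 45 (5) & $Suz$ & 364 (13), 5940 (11) & $Fi_{23}$ & 782 (17), 30888 (11)\\
$M_{24}$ & 23 (23), 45 (5) & $Co_3$ & 23 (23), 275 (11) & $Fi_{24}'$ & 8671 (29), 1603525 (17)\\
$J_1$ & 56 (7), 76 (19) & $Co_2$ & 23 (23), 275 (11) & $HN$ & 133 (19), 8910 (11)\\
$J_2$ & 14 (7), 225 (5) & $Co_1$ & 276 (23), 27300 (13) & $Ly$ & 2480 (31), 120064 (67)\\
$J_3$ & 323 (17), 1215 (5) & $He$ & 51 (17), 14400 (5) & $Th$ & 248 (31), 30875 (19)\\ \hline
${}^2F_4(2)'$ & \multicolumn{5}{l|}{26 (13), 27 (3)}\\
$B$ & \multicolumn{5}{l|}{4371 (47), 96255 (31), 9458750 (47)}\\
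$M$ & \multicolumn{5}{l|}{196883 (59), 842609326 (59), 18538750076 (71)}\\ \hline
\end{tabular}
\end{center}
No prime greater than $3$ divides all the degrees listed for one group. So we may choose an entry $d\,(\ell)$ with $p\nmid d$, and $\beta\in\Irr(S)$ of degree $d$. Let $x\in S$ have order $\ell$. Lemma~\ref{lem:orth}, with $P=1$, gives a nontrivial $\alpha\in\Irr_{p'}(S)$ with $\alpha(x)\ne0$. Characters of $\ell$-defect zero vanish at $x$ \cite[Theorem 8.17]{Isa}, so $\alpha(1)_\ell<|S|_\ell=\beta(1)_\ell$. Thus $\lcm(\alpha(1),\beta(1))\ge\ell\alpha(1)$, which gives \eqref{eq:two}.
\end{proof}

\section{Alternating Groups}\label{sec:alt}

The groups $A_5\cong\PSL_2(4)$ and $A_6\cong\PSL_2(9)$ are covered by Section~\ref{sec:lie}. For the others, four characters suffice.

\begin{proposition}\label{prop:alt}
Theorem~\ref{thmB} holds for $A_n$ with $n\ge7$.
\end{proposition}

\begin{proof}
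The partitions $(n-1,1)$, $(n-2,1,1)$, $(n-2,2)$ and $(n-3,2,1)$ are not self-conjugate, so the characters of $S_n$ that they label remain irreducible on $A_n$ \cite[Theorem 2.5.7]{JK}. By the hook length formula their degrees are
\[
a=n-1,\qquad b=\frac{(n-1)(n-2)}2,\qquad c=\frac{n(n-3)}2,\qquad d=\frac{n(n-2)(n-4)}3.
\]
Take $(\alpha(1),\beta(1))$ to be $(c,d)$ if $p\mid n-1$, to be $(a,c)$ if $p\mid n-2$, and to be $(a,b)$ otherwise. In each case both degrees are coprime to $p$. Moreover $\beta(1)>2\alpha(1)$, because $d/c>2(n-4)/3$, $c/a>(n-3)/2$ and $b/a=(n-2)/2$. As $|\Out(A_n)|=2$, we are done by \eqref{eq:two}.
\end{proof}

\section{Simple Groups of Lie Type}\label{sec:lie}

By the classification, each remaining simple group has the form $S=\Oh{r'}{H}$ with $H=\bg G^F$, where $\bg G$ is a simple algebraic group of adjoint type in characteristic $r$ and $F$ is a Steinberg endomorphism. (We regard $B_2(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$.) We recall the structure of $S$ and of $A=\Aut(S)$ from \cite[Sections 2.2--2.5]{GLS}.

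Fix a maximal torus $\bg T$, root subgroups $\bg X_\gamma=\{x_\gamma(c)\}$ and coroots $h_\gamma$, and let $\bg U$ be the product of the positive root subgroups. Let $\sigma$ be the endomorphism $x_\gamma(c)\mapsto x_\gamma(c^r)$. We take $F$ in standard form, so that it stabilizes $\bg T$ and $\bg U$ and commutes with $\sigma$. Then $\bg U^F$ is a Sylow $r$-subgroup of $S$, and $H=S\bg T^F$. For the Suzuki and Ree groups, $r\le3$, $H=S$, the map $F$ interchanges long and short root subgroups, and $F^2$ is a power of $\sigma$. In all other cases $F=\tau\sigma^f$ for a graph automorphism $\tau$ of order $e\le3$, and we put $q=r^f$.

Let $\Phi\le A$ be the cyclic group induced by $\sigma$. By \cite[Theorem 2.5.12]{GLS}, $H\Phi$ is normal in $A$ of index dividing $6$. If $r>3$, then $A=H\rtimes(\Phi\times\Gamma)$, where $|\Phi|=ef$, and $\Gamma\le S_3$ is a group of graph automorphisms of $\bg G$ which is trivial if $e>1$.

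\subsection{Defining Characteristic}

Assume that $r=p>3$. Let $(\bg G^*,F^*)$ be dual to $(\bg G,F)$ and put $H^*=(\bg G^*)^{F^*}$. In this subsection roots, coroots and root subgroups are those of $\bg G^*$ with respect to its standard torus $\bg T^*$.

\subsubsection{Semisimple Characters}

The group $\bg G^*$ is simply connected. Hence the centralizer of $s\in\bg T^*$ is connected, and is generated by $\bg T^*$ and the $\bg X_\gamma$ with $\gamma(s)=1$ \cite[Theorems 14.2 and 14.16]{MT}. It follows that semisimple elements of $H^*$ are conjugate in $H^*$ whenever they are conjugate in $\bg G^*$.

The semisimple classes of $H^*$ label distinct characters $\chi_s\in\Irr(H)$ with the following standard properties. See \cite[Section 8.4]{Car} for (S1), \cite[13.30]{DM} for (S2), and \cite[Corollary 2.4]{NTT} for (S3).
\begin{itemize}
\item[(S1)] $\chi_s(1)=|H^*:C_{H^*}(s)|_{p'}$.
\item[(S2)] The irreducible characters of the abelian group $H/S$ are the $\chi_z$ with $z\in Z(H^*)=Z(\bg G^*)^{F^*}$, and $\chi_s\chi_z=\chi_{sz}$.
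\item[(S3)] A field or graph automorphism of $H$ fixes $\chi_s$ if the dual automorphism of $H^*$ fixes the class of $s$. The dual of $\sigma$ is the analogous map of $\bg G^*$, again written $\sigma$, and the dual of a graph automorphism is a graph automorphism.
\end{itemize}

\subsubsection{The Proof in Defining Characteristic}

\begin{proposition}\label{prop:def}
Theorem~\ref{thmB} holds for $S$ if $r=p$.
\end{proposition}

\begin{proof}
Write $f=f_0k$, where $k$ is the $p$-part of $f$, and put $q_0=p^{f_0}$. Let $\rho$ be the highest root of $\bg G^*$, which is long. The subgroup $\bg K=\langle\bg X_\rho,\bg X_{-\rho}\rangle\cong\SL_2$ is $F^*$-stable, and $K=\bg K^{F^*}\cong\SL_2(q)$. Since $k$ is odd, $q_0\pm1$ divides $q\pm1$. So there are $s_1,s_2\in K$ with
\[
|s_1|=q_0+1\ge6,\quad |C_K(s_1)|=q+1,\qquad |s_2|=q_0-1\ge4,\quad |C_K(s_2)|=q-1.
\]
Each $s_i$ is $\bg K$-conjugate to $h_\rho(\zeta_i)$ for some $\zeta_i$ of order $|s_i|$. Put $\chi_i=\chi_{s_i}$, and let $\alpha$ and $\beta$ be irreducible constituents of $(\chi_1)_S$ and $(\chi_2)_S$. They are nontrivial by (S2), since the $s_i$ are not central.

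\smallskip
(i) \emph{We have $(q+1)\chi_1(1)=(q-1)\chi_2(1)$.}

Let $\bg M=C_{\bg G^*}(\bg K)^\circ$. Every root $\gamma$ satisfies $|\langle\gamma,\rho^\vee\rangle|\le2$, so $\gamma(h_\rho(\zeta_i))=1$ only if $\gamma\perp\rho$. In that case $\bg X_\gamma\le\bg M$ by the commutator formula, since the vectors $a\gamma\pm b\rho$ with $a,b\ge1$ are too long to be roots. Also $\bg T^*$ is the product of the image of $h_\rho$ and of $(\ker\rho)^\circ\le\bg M$. Conjugating by an element of $\bg K$, we obtain
\[
C_{\bg G^*}(s_i)=C_{\bg K}(s_i)\,\bg M.
\]
The two factors are connected and $F^*$-stable, commute, and have finite intersection. Connected groups that are isogenous over $\F_q$ have equally many rational points \cite[16.8]{Bor}, so $|C_{H^*}(s_i)|=|C_K(s_i)|\,|\bg M^{F^*}|$. Now apply (S1).

\smallskip
(ii) \emph{We have $\chi_1(1)=\alpha(1)$ and $\chi_2(1)\in\{\beta(1),2\beta(1)\}$.}

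By (S2), the norm $[(\chi_i)_S,(\chi_i)_S]=[\chi_i,\chi_i(1_S)^H]$ counts the $z\in Z(H^*)$ for which $s_iz$ is conjugate to $s_i$. Conjugate elements of $\bg T^*$ are conjugate under the Weyl group, so each such $z$ satisfies $h_\rho(\zeta_i)z=h_\gamma(\zeta_i)$ for some long root $\gamma$. Applying $\rho$ gives
\[
\zeta_i^{\,2-\langle\rho,\gamma^\vee\rangle}=1.
\]
The exponent is $0$ if $\gamma=\rho$, is $4$ if $\gamma=-\rho$, and lies in $\{1,2,3\}$ otherwise. So $\gamma=\rho$ if $i=1$, and $\gamma=\pm\rho$ if $i=2$. Since $\gamma$ determines $z$, the norm is $1$ for $i=1$ and at most $2$ for $i=2$. The claim follows from Clifford's theorem.

\smallskip
(iii) \emph{There are $\hat\alpha,\hat\beta\in\Irr_{p'}(A)$ over $\alpha,\beta$ with $\hat\alpha(1)\le f_0\,\alpha(1)$.}

Graph automorphisms fix $h_\rho(\zeta_i)$, and $\sigma^{f_0}$ sends it to $h_\rho(\zeta_i)^{\pm1}$, which is conjugate to it in $\bg K$. By (S3), $\chi_i$ is invariant in $I=H\langle\sigma^{f_0}\rangle\Gamma$, a subgroup of index $f_0$ in $A$. All Sylow subgroups of $I/H\cong C_{ek}\times\Gamma$ are cyclic, so $\chi_i$ extends to $I$ \cite[Corollaries 11.22 and 11.31]{Isa}. Inducing an extension to $A$ gives a character of $p'$-degree $f_0\chi_i(1)$. Take $\hat\alpha$ (for $i=1$) and $\hat\beta$ (for $i=2$) to be irreducible constituents of $p'$-degree.

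\smallskip
Finally, write $\lcm(\alpha(1),\beta(1))=c\,\alpha(1)$. By (ii), $\chi_2(1)$ divides $2c\chi_1(1)$. By (i), $q+1$ then divides $2c(q-1)$, and hence divides $4c$. Therefore $c\ge(5^f+1)/4>f\ge f_0$, and (iii) gives $\hat\alpha(1)<c\,\alpha(1)$.
\end{proof}

\subsection{Non-Defining Characteristic}

Now let $r\ne p$, and let $P$ be a Sylow $p$-subgroup of $A$. We do not require $p$ to divide $|S|$.

\begin{lemma}\label{lem:class}
There is an element $1\ne x\in Z(\bg U^F)$ whose $S$-class is $P$-stable.
\end{lemma}

\begin{proof}
As $p>3$, we have $P\le H\Phi$. Let $\rho$ be the highest root of $\bg G$, so that $\bg X_\rho\le Z(\bg U)$. If $S$ is a Suzuki or Ree group, put $y=x_\rho(1)$. Then $x=yF(y)$ is a nontrivial element of $Z(\bg U)$ fixed by $F$ and by $\sigma$, which suffices since $H=S$.

Otherwise $F(x_\rho(c))=x_\rho(\pm c^q)$, so $X=\bg X_\rho^F$ equals $\{x_\rho(c)\mid c\in c_0\F_q\}$ for some $c_0\ne0$. The elements $h_\rho(\zeta)\in S$ with $\zeta\in\F_q^\times$ act on $X$ by $c\mapsto\zeta^2c$. Hence $X\setminus\{1\}$ meets at most two classes of $S$. Since $\bg T^F$ and $\Phi$ normalize $X$, the group $H\Phi=S\bg T^F\Phi$ permutes these classes. As $|P|$ is odd, $P$ fixes each of them, and any $1\ne x\in X$ will do.
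\end{proof}

\begin{proposition}\label{prop:nondef}
Theorem~\ref{thmB} holds for $S$ if $r\ne p$.
\end{proposition}

\begin{proof}
Let $\alpha$ be the Steinberg character of $S$. It has degree $|S|_r$, and it extends to a character $\hat\alpha$ of $A$ \cite{Fei}. Take $x$ as in Lemma~\ref{lem:class}. By Lemma~\ref{lem:orth} there is a nontrivial $P$-invariant $\beta\in\Irr_{p'}(S)$ with $\beta(x)\ne0$. Since $S$ is perfect and $\beta(1)$ is coprime to $|SP:S|$, the character $\beta$ extends to $SP$ \cite[Corollary 8.16]{Isa}. Inducing an extension to $A$ and taking an irreducible constituent of $p'$-degree gives $\hat\beta$.

By Burnside's theorem \cite[Theorem 3.8]{Isa}, a nontrivial irreducible character of $S$ vanishes on every nontrivial class whose size is coprime to its degree. So $\beta(1)$ shares a prime factor with $|S:C_S(x)|$. This prime is not $r$, because $x$ is central in a Sylow $r$-subgroup. Hence $\lcm(\alpha(1),\beta(1))>\alpha(1)=\hat\alpha(1)$.
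\end{proof}

Propositions~\ref{prop:spor}, \ref{prop:alt}, \ref{prop:def} and~\ref{prop:nondef} prove Theorem~\ref{thmB}, and Theorems~\ref{thm:solv} and~\ref{thm:length} then give Theorem~\ref{thmA}.

\end{document}
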